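\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\IP}[1]{\left<#1\right>}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Generalized Ricci flows with codimension one symmetry]{Generalized Ricci flows on aspherical manifolds with codimension one symmetry}
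\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider generalized Ricci flow on an aspherical manifold of any dimension, invariant under an arbitrary Lie group acting properly and cocompactly with hypersurface orbits. Every such flow is immortal and type III, with a constant depending only on the dimension. For completely solvable groups we obtain the sharp growth rate of the orbit space, and prove that every blowdown sequence subconverges on the universal cover to a homogeneous expanding soliton. Beyond nilpotent groups these statements are new for Ricci flow as well.
\end{abstract}


\maketitle

\section{Introduction}

The \emph{generalized Ricci flow} \cite{GFS} deforms a Riemannian metric $g$ and a closed three-form $H$ by
\begin{align*}
\del_t g = -2\Rc + \tfrac12 H^2, \qquad \del_t H = -dd^*H,
\end{align*}
where $H^2(v,w)=\IP{i_vH,i_wH}$. For $H=0$ this is Ricci flow. Immortal solutions often collapse at large times, and the collapsed limits have continuous symmetries \cite{Lott}. This motivates the study of invariant solutions, and the first inhomogeneous case is that of a one-dimensional orbit space.

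For Ricci flow on two-torus bundles over a circle, global existence and type III decay are due to Lott and Sesum \cite{LS}. Gindi and Streets \cite{GS} proved them for generalized Ricci flow on four-dimensional nilpotent principal bundles over a circle. Recently Wood \cite{Wood} treated twisted nilpotent bundles over a circle in all dimensions, in the case $H=0$. Our first theorem removes the restrictions on the dimension, on $H$ and on the group, leaving only a topological hypothesis.

Call a smooth action of a Lie group $\GG$, possibly disconnected, on a connected manifold $P^{n+1}$ \emph{admissible} if it is proper, all orbits have dimension $n$, and $M=P/\GG$ is compact. Principal bundles over a circle are examples, as are the universal covers of twisted ones. We call $\GG$ \emph{completely solvable} if the adjoint representation of its Lie algebra is triangular in some real basis. This includes all nilpotent groups.

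\begin{thm}\label{t:main1}
Let $\GG$ act admissibly on an aspherical manifold $P^{n+1}$. For any invariant metric and invariant closed three-form, the invariant generalized Ricci flow with this initial data exists on $[0,\infty)$, and
\begin{align*}
\sup_{P\times[0,\infty)} t\left(|\Rm|+|\nabla H|+|H|^2\right)\le C(n).
\end{align*}
If $\GG$ is completely solvable, then in addition $t^{-\frac12}\diam(M,g_t)$ is nonincreasing.
\end{thm}

\begin{rmk}\label{r:main1}
\begin{enumerate}
\item Asphericity is automatic for solvable $\GG$. The theorem also allows orbits such as $\mathrm{SL}_2(\RR)$, nonunimodular groups and nontrivial isotropy. Taking $P=S^1\times X$ recovers the immortality and type III theorems for homogeneous flows on Euclidean spaces \cite{Laf,BLS,FLS1}.
\item The class of orbits is optimal. A homogeneous space $X$ which is not aspherical has an invariant metric of positive scalar curvature \cite{BB}, and the resulting Ricci flow on $S^1\times X$ is singular in finite time. For arbitrary orbits we show that the flow continues as long as their scalar curvature is bounded above (Theorem \ref{t:curv}).
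\item The constant $C(n)$ comes from a compactness argument and is not explicit. For general $\GG$ our diameter bound is only $O(t^{\frac{n+1}{2}})$.
\end{enumerate}
\end{rmk}

The curvature estimate in \cite{GS} rests on maximum principles in which the signs come from the nilpotent structure. Our proof uses no structure theory. We first establish Perelman's bound $\lambda\ge-\frac{n+1}{2t}$ for the invariant flow. The orbits have nonpositive scalar curvature, so this bound is a Riccati inequality on $M$. It controls the integrals over intervals of $|H|^2$, the squared second fundamental form, and the scalar curvature of the orbits. As $M$ is one-dimensional these integral bounds are subcritical, and all three quantities tend to zero along a blowup sequence. The gap theorem of B\"ohm, Lafuente and Simon \cite{BLS}, which they used in the same way for homogeneous flows, then shows that the full curvature tends to zero.

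Our second theorem describes the behavior at infinity. The monodromy appearing in it is defined in \S\ref{s:orbits}.

\begin{thm}\label{t:main2}
Let $(g_t,H_t)$ be a solution as in Theorem \ref{t:main1} with $\GG$ completely solvable, lifted to the universal cover $\tilde P$. For any $t_k\to\infty$ and $p_k\in\tilde P$, a subsequence of
\[
\left(\tilde P,\ t_k^{-1}g_{t_kt},\ t_k^{-1}H_{t_kt},\ p_k\right),\qquad t\in(0,\infty),
\]
converges in the smooth pointed sense to a left-invariant solution on a simply connected, completely solvable Lie group $\cL$. The limit is an expanding soliton, possibly flat: there are $\varphi_t\in\Aut(\cL)$ with
\begin{align}\label{e:soliton}
(g^\infty_t,H^\infty_t)=t\,\varphi_t^*(g^\infty_1,H^\infty_1).
\end{align}
If the Lie algebra of $\GG$ is nilpotent and the monodromy has eigenvalues $r_1,\dots,r_n$, then
\begin{align}\label{e:diam}
\lim_{t\to\infty}t^{-1}\diam(M,g_t)^2=\frac12\sum_{i=1}^n\left(\log|r_i|\right)^2 .
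\end{align}
\end{thm}

\begin{rmk}
The rigidity theorems of \cite{GS,Gindi} assume that a blowdown limit with noncollapsed base exists. For Ricci flow with nilpotent fibers, Wood \cite[Theorem C]{Wood} obtains a soliton limit along some sequence of times. Theorem \ref{t:main2} applies to every sequence, whether or not the base collapses. For homogeneous solutions the corresponding results are due to B\"ohm and Lafuente \cite{BL} for Ricci flow, and to Fusi, Lafuente and Stanfield \cite{FLS2} for generalized Ricci flow on groups with nonnegative Killing form.
\end{rmk}

\begin{rmk}
Formula \eqref{e:diam} shows that the exponent $\frac12$ in Theorem \ref{t:main1} is sharp. It also shows that the base of a principal bundle with connected nilpotent group always collapses under blowdown, which for $H=0$ is \cite[Corollary D]{Wood}.
\end{rmk}

To prove Theorem \ref{t:main2} we extend the key evolution equation of \cite{GS} to all completely solvable groups. The extension combines Streets' scalar curvature formula \cite{St2} with the description of the Ricci curvature of the orbits as a moment map. That description goes back to Lauret \cite{Lau}, and its versions for Dorfman brackets and augmented brackets are due to \cite{FLS1,FLS2}. We then show that all blowdown limits are homogeneous, separating the collapsed and noncollapsed cases as in \cite{Wood}. Finally we find two quantities which are monotone on every limit and can be stationary at only finitely many values. This forces them to converge along the original flow.

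\section{Setup and Background}

Throughout, norms of tensors, including forms, are full tensor norms.

\subsection{Geometry of the orbits}\label{s:orbits}

Let $\GG$ act admissibly on $P$. The group of all lifts of its transformations acts admissibly on $\tilde P$. For our estimates we may therefore assume that $P$ is simply connected and the action is effective. The orbits of the identity component $\GG_0$ then form a co-orientable foliation. After passing to a subgroup of index at most two, $\GG$ preserves the co-orientation. These reductions do not change $\diam M$, and we make them from now on.

An invariant metric $g$ is complete. The unit normal $\nu$ of the orbits is geodesic, since $\IP{\nabla_\nu\nu,Z}=-\IP{\nu,\nabla_\nu Z}=0$ for each action field $Z$. Hence $\nu=\nabla s$ for a function $s$, and the flow of $\nu$ identifies $P$ with $\RR\times X$, where $X$ is a simply connected $\GG_0$-orbit. The group acts on $s$ through a group of translations $\ell\mathbb Z$, so $M$ is a circle of length $\ell=2\diam M$. Fix $\gamma\in\GG$ translating $s$ by $\ell$. We call $\Ad\gamma$ the \emph{monodromy}.

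For an invariant closed three-form $H$ we write
\begin{align}\label{e:split}
g=ds^2+G_s,\qquad H=\eta_s+ds\wedge\beta_s,\qquad d\eta_s=0,\qquad \del_s\eta_s=d\beta_s,
\end{align}
where $G_s,\eta_s,\beta_s$ are invariant tensors on $X$. Let $L=\nabla\nu$ be the shape operator and $h=\tr L$, and set
\[
\cE=|L|^2+\tfrac14|\beta|^2 .
\]
In the notation of \cite{GS}, $4\cE=|DG|^2+\tr_gH^2$. A prime denotes $\del_s$ and $\top$ denotes restriction to an orbit. We have $|H|^2=|\eta|^2+3|\beta|^2$, and $\Delta u=u''+hu'$ for invariant functions $u$. The Riccati and Gauss equations give
\begin{gather}
\nabla_\nu L+L^2+\Rm(\cdot,\nu)\nu=0,\qquad \Rc(\nu,\nu)=-h'-|L|^2,\label{e:riccati}\\
\Rc^\top=\Rc_G-\nabla_\nu L-hL,\qquad R=R_G-2h'-h^2-|L|^2.\label{e:gauss}
\end{gather}

We use two theorems on homogeneous spaces.

\begin{thm}[{\cite[Th\'eor\`eme 2]{BB}}]\label{t:BB}
The universal cover of a Riemannian homogeneous space is diffeomorphic to $\RR^n$ if and only if all of its invariant metrics have nonpositive scalar curvature.
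\end{thm}

\begin{thm}[{\cite[Theorem 4]{BLS}}]\label{t:gap}
Every homogeneous Riemannian $n$-manifold satisfies $|\Rm|\le C(n)|\Rc|$.
\end{thm}

A Riemannian homogeneous space is diffeomorphic to the product of a Euclidean space and a closed manifold. If $P$ is aspherical then $X$ is contractible, so $X\cong\RR^n$ and $R_G\le0$.

Suppose that $\GG$ is completely solvable. An isotropy group of $\GG_0$ is compact, and it is connected because $X$ is simply connected. Its Lie algebra acts on that of $\GG$ by skew maps with real eigenvalues, so it is central. The isotropy group thus fixes $X$ pointwise and is trivial. Hence $\cS:=\GG_0$ is simply connected, $P=\RR\times\cS$ is contractible, and the tensors in \eqref{e:split} are left-invariant.

\subsection{Invariant generalized Ricci flow}

Set $Q=|\Rm|+|\nabla H|+|H|^2$. We need the following standard facts (\cite{St1}, \cite[Chapter 5]{GFS}). Invariant initial data determine a unique maximal invariant solution, which continues as long as $Q$ is bounded. If $Q\le\Lambda$ on $P\times[t-\Lambda^{-1},t]$, then at time $t$
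\begin{align}\label{e:shi}
|\nabla^j\Rm|+|\nabla^{j+1}H|\le C(n,j)\Lambda^{1+\frac j2}.
\end{align}
The proofs for closed manifolds apply here. Indeed, invariant metrics have bounded geometry, DeTurck's construction with an invariant background is equivariant, and the maximum principle is only applied to invariant functions, which attain their extrema.

The length element of $M$ evolves by $\del_t\,ds=\frac12\del_tg(\nu,\nu)\,ds=(h'+\cE)\,ds$. Therefore
\begin{align}\label{e:length}
\frac{d\ell}{dt}=\int_M\cE\,ds.
\end{align}

Let $\Box=\del_t-\Delta$. For a function $f$ let $\Delta_f=\Delta-\nabla_{\nabla f}$ and
\begin{align*}
R^{H,f}&=R-\tfrac1{12}|H|^2+2\Delta f-|\nabla f|^2,\\
\Rc^{H,f}&=\left(\Rc-\tfrac14H^2+\nabla^2f,\ d^*H+i_{\nabla f}H\right).
\end{align*}
Here and below a \emph{pair} $(S,b)$ consists of a symmetric tensor and a two-form. We put $|(S,b)|^2=|S|^2+\frac14|b|^2$ and $\tr(S,b)=\tr S$.

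\begin{prop}[\cite{St2}]\label{p:streets}
Along generalized Ricci flow, any time-dependent function $f$ satisfies
\begin{align}\label{e:streets}
\Box R^{H,f}=2|\Rc^{H,f}|^2+2\Delta_f\left(\Box f-\tfrac16|H|^2\right).
\end{align}
\end{prop}

This pointwise identity is \cite[Proposition 1.1]{St2} when $\Box f=\frac16|H|^2$. The general case follows because $\del_tf$ enters the left side only through the term $2\Delta_f\del_tf$.

\subsection{Algebraic structures on \texorpdfstring{$\fs\oplus\fs^*$}{the double}}\label{s:algebra}

This subsection is not needed for the curvature estimate. Suppose a connected group $\cS$ acts freely and isometrically on a manifold, and let $Z_1,\dots,Z_n$ be a basis of action fields. Define
\[
\phi=\log|Z_1\wedge\dots\wedge Z_n|.
\]
An isometry normalizing $\cS$ changes $\phi$ by a constant, and so preserves $\nabla\phi$. Pulling an invariant solution back by the flow of $-\nabla\phi$ gives the \emph{canonical gauge} (cf.\ \cite{GS}), in which
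\begin{align}\label{e:gauge}
\del_tg=-2\left(\Rc-\tfrac14H^2+\nabla^2\phi\right),\qquad \del_tH=-d\left(d^*H+i_{\nabla\phi}H\right).
\end{align}

Now let $\cS$ be simply connected and completely solvable, acting on itself, with a left-invariant metric $G$ and closed three-form $\eta$. Let $\mu$ be the bracket of its Lie algebra $\fs$. Let $\alpha_1,\dots,\alpha_n\in\fs^*$ be the diagonal entries of $\ad$ in a triangularizing basis, so that the Killing form is $B=\sum\alpha_i\otimes\alpha_i$. On the Euclidean space $\fd=\fs\oplus\fs^*$ define the three-form
\[
\psi(x+x^*,y+y^*,z+z^*)=\eta(x,y,z)+x^*([y,z])+y^*([z,x])+z^*([x,y]).
\]
Extend the $\alpha_i$ by zero on $\fs^*$. Put $\Psi=(\psi,\alpha_1,\dots,\alpha_n)\in\mathbb W:=\Lambda^3\fd^*\oplus(\fd^*)^n$, and normalize the inner product of $\mathbb W$ so that
\begin{align}\label{e:V}
V:=\|\Psi\|^2=\tfrac1{12}|\psi|^2+\tfrac12\sum|\alpha_i|^2=\tfrac14|\mu|^2+\tfrac1{12}|\eta|^2+\tfrac12\tr B.
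\end{align}
Endomorphisms act on tensors as derivations, with $A\cdot\alpha=-\alpha\circ A$ on one-forms. In particular $\mathrm{End}(\fd)$ acts on $\mathbb W$, and transposes act as adjoints.

Identify $\fs^*$ with $\fs$ using $G$, and a two-form $b$ with the skew map $x\mapsto i_xb$. For a pair $Y=(S,b)$ set
\[
\widehat Y=\begin{pmatrix}S&\frac12b\\-\frac12b&-S\end{pmatrix},\qquad K_b=\begin{pmatrix}0&-\frac12b\\-\frac12b&0\end{pmatrix}.
\]
Then $\widehat Y$ is symmetric, $K_b$ is skew, $|\widehat Y|^2=2|Y|^2$, and
\begin{align}\label{e:comm}
[K_c,\widehat Y]=\widehat{Y_c},\qquad\text{where}\quad Y_c=\left(\tfrac14(cb+bc),\ cS+Sc\right).
\end{align}

\begin{defn}
The \emph{moment map} is the pair $m=(S_0,b_0)$ such that $\IP{m,Y}=\langle\widehat Y\Psi,\Psi\rangle$ for all pairs $Y$. A one-parameter family $(G,\eta)$ has \emph{velocity} $Y=(S,b)$ if $\dot G=2G(S\cdot,\cdot)$ and $\dot\eta=db$.
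\end{defn}

Along such a family we differentiate tensors through their components in an orthonormal frame evolving by $\dot e_i=-Se_i$.

\begin{prop}[cf.\ \cite{FLS1,FLS2}]\label{p:moment}
\mbox{}
\begin{enumerate}
\item[1)] On $(\cS,G,\eta)$ one has $m=\Rc^{\eta,\phi}$, $\ \tr m=-V-\frac16|\eta|^2$ and $R^{\eta,\phi}=-V$.
\item[2)] Along a family with velocity $Y=(S,b)$, and for any pair $N$,
\begin{align}\label{e:var}
\dot\Psi=(\widehat Y+K_b)\Psi,\qquad \dot V=2\IP{m,Y},\qquad \IP{\dot m,N}=2\langle\widehat N\Psi,\widehat Y\Psi\rangle-\IP{m,N_b}.
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
The matrix $\widehat Y+K_b$ is block lower triangular. Its diagonal part acts on $\mu,\eta,\alpha_i$ as $S$ does. Its lower left block $-b$ changes only the component $\eta$, by
\[
\sum_{\mathrm{cyclic}}\psi(x,y,i_zb)=-\sum_{\mathrm{cyclic}}b([x,y],z)=db(x,y,z).
\]
This proves the formula for $\dot\Psi$, and that for $\dot V$ follows as $K_b$ is skew. The last formula in \eqref{e:var} follows from $\IP{\dot m,N}=2\langle\widehat N\Psi,\dot\Psi\rangle$ and $2\langle\widehat N\Psi,K_b\Psi\rangle=-\langle[K_b,\widehat N]\Psi,\Psi\rangle$.

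The same description of $\widehat Y+K_b$ gives
\begin{align}\label{e:m}
\IP{m,Y}=\tfrac14\IP{S\cdot\mu,\mu}-\tfrac12\IP{B,S}-\tfrac14\IP{\eta^2,S}+\tfrac1{12}\IP{db,\eta}.
\end{align}
Define $U\in\fs$ by $\IP{U,x}=\tr\ad x$. The standard formula for the Ricci tensor of a left-invariant metric (see \cite{Lau}) is
\[
\IP{\Rc_G,S}=\tfrac14\IP{S\cdot\mu,\mu}-\tfrac12\IP{B,S}-\IP{\Sym(\ad U),S}.
\]
Up to a constant $\phi=-\log\det\Ad$. Thus $\nabla\phi=-U$, $\nabla^2\phi=\Sym(\ad U)$ and $\Delta\phi=|\nabla\phi|^2$. Left-invariant vector fields preserve the right Haar measure $e^{-\phi}dV_G$. Hence on left-invariant forms $d^*+i_{\nabla\phi}$ is the algebraic adjoint of $d$, that is, $\IP{db,\eta}=3\IP{b,d^*\eta+i_{\nabla\phi}\eta}$. So \eqref{e:m} says that $m=\Rc^{\eta,\phi}$. Taking $Y=(I,0)$ gives $\tr m$, and then $R^{\eta,\phi}=\tr m+\frac16|\eta|^2=-V$.
\end{proof}

By \eqref{e:gauge}, left-invariant generalized Ricci flow in the canonical gauge is the ordinary differential equation with velocity $-m$.

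\section{Global existence and type III decay}

In this section $(g_t,H_t)$, $t\in[0,T]$, is a solution invariant under an admissible action.

\subsection{Evolution of \texorpdfstring{$\lambda$}{lambda}}

On invariant functions, $-4\Delta+R-\frac1{12}|H|^2$ is an elliptic operator on the circle $M$. It need not be self-adjoint for any measure. By the Krein--Rutman theorem it still has a real, algebraically simple eigenvalue $\lambda$ with a positive eigenfunction $e^{-f/2}$. By simplicity, $\lambda$ and a normalized $f$ depend smoothly on $t$. The eigenvalue equation reads $R^{H,f}=\lambda$. The next estimate adapts those of \cite{Per,OSW}, with the maximum principle in place of integration by parts.

\begin{prop}\label{p:lambda}
For $t\in(0,T]$ one has $\lambda(t)\ge-\frac{n+1}{2t}$.
\end{prop}

\begin{proof}
Note that $\tr\Rc^{H,f}=\lambda-\frac16|H|^2-\Delta_ff$. At a time when $\lambda\le0$, this gives
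\[
(n+1)|\Rc^{H,f}|^2\ge\lambda^2-2\lambda\left(\tfrac16|H|^2+\Delta_ff\right)\ge\lambda^2-2\lambda\Delta_ff.
\]
By \eqref{e:streets},
\[
\frac{d\lambda}{dt}\ge\frac{2\lambda^2}{n+1}+2\Delta_fu,\qquad u=\Box f-\tfrac16|H|^2-\frac{2\lambda}{n+1}f.
\]
The function $u$ is invariant. Evaluating at its minimum yields $\frac{d\lambda}{dt}\ge\frac{2}{n+1}\lambda^2$. Thus if $\lambda(t)<0$, then $\lambda<0$ on $[0,t]$ and $\frac{d}{dt}(-\lambda^{-1})\ge\frac2{n+1}$ there. Integrating proves the claim.
\end{proof}

\begin{cor}\label{c:integral}
Suppose $R_G\le\kappa$ at time $t>0$, where $\kappa\ge0$. Let
\[
W=|L|^2+\tfrac1{12}|H|^2+(\kappa-R_G),\qquad a=\left(\kappa+\tfrac{n+1}{2t}\right)^{\frac12}.
\]
Then $\int_MW\,ds\le a^2\ell$, and $\int_IW\,ds\le a^2|I|+4a$ for every bounded interval $I\subset\RR$.
\end{cor}

\begin{proof}
Let $\xi=h-f'$, which is a periodic function of $s$. By \eqref{e:gauss}, the equation $R^{H,f}=\lambda$ becomes
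\[
2\xi'+\xi^2+W=\kappa-\lambda\le a^2.
\]
Since $W\ge0$, evaluating at the extrema of $\xi$ gives $|\xi|\le a$. Now integrate.
\end{proof}

\subsection{Evolution of \texorpdfstring{$V$ and $\cE$}{V and E}}

In this subsection $\GG$ is completely solvable, so $P=\RR\times\cS$ and each orbit carries the data $\Psi,V,m$ of \S\ref{s:algebra}. Define the pairs
\[
E=(L,\beta),\qquad \tau=\left(\nabla_\nu L-\tfrac12\beta\beta,\ \nabla_\nu\beta-\beta L-L\beta\right),
\]
where products are compositions. Then $|E|^2=\cE$ and $\tr\tau=h'+\frac12|\beta|^2$. In the notation of \eqref{e:comm}, $\tau=\nabla_\nu E-E_\beta$. Let $J$ be the part of $\Rc^{H,\phi}$ with one normal and one tangential argument.

\begin{prop}\label{p:evol}
The following identities hold:
\begin{align}
\Box V&=-2|m|^2-4\|\widehat E\Psi\|^2,\label{e:evolV}\\
\Box\cE&=-2\cE^2-2|\tau|^2-2|J|^2-4\|\widehat E\Psi\|^2.\label{e:evolE}
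\end{align}
\end{prop}

\begin{proof}
We first decompose $\Rc^{H,\phi}$. Since $\phi'=h$, we have $\nabla^2\phi(\nu,\nu)=h'$ and $(\nabla^2\phi)^\top=\nabla_G^2\phi+hL$. Also $(H^2)^\top=\eta^2-2\beta\beta$. The normal part of $\nabla_vw$ for tangential $v,w$ is $-\IP{Lv,w}\nu$, which gives
\[
(d^*H)^\top=d_G^*\eta-\nabla_\nu\beta-h\beta+\beta L+L\beta.
\]
Combining these with \eqref{e:riccati}, \eqref{e:gauss} and Proposition \ref{p:moment}, we find
\begin{align}\label{e:decomp}
(\Rc^{H,\phi})^\top=m-\tau,\qquad \Rc^{H,\phi}(\nu,\nu)=-\cE,\qquad R^{H,\phi}=-\cE-V.
\end{align}

By \eqref{e:split}, the family $s\mapsto(G_s,\eta_s)$ has velocity $E$, and the corresponding frame is $\nabla_\nu$-parallel. So \eqref{e:var} gives $V'=2\IP{m,E}$ and
\begin{align}\label{e:Vss}
V''=2\IP{m,\tau}+4\|\widehat E\Psi\|^2.
\end{align}
In the canonical gauge, $\Box$ acts on invariant functions as $\del_t-\del_s^2$. In this gauge the data on a fixed orbit move in time with velocity $\tau-m$, by \eqref{e:gauge} and \eqref{e:decomp}. Thus $\del_tV=2\IP{m,\tau-m}$, and subtracting \eqref{e:Vss} proves \eqref{e:evolV}.

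In the original gauge $\del_t\phi=-\tr(\Rc-\frac14H^2)^\top$ and $\Delta\phi=\tr(\nabla^2\phi)^\top+h'$. Hence
\[
\Box\phi=\tr(\tau-m)-h'=\tfrac12|\beta|^2+V+\tfrac16|\eta|^2=V+\tfrac16|H|^2.
\]
Moreover $\Delta_\phi V=V''$. So \eqref{e:streets} with $f=\phi$ reads
\[
-\Box(\cE+V)=2\cE^2+2|m-\tau|^2+2|J|^2+2V''.
\]
Substituting \eqref{e:evolV} and \eqref{e:Vss} proves \eqref{e:evolE}.
\end{proof}

\begin{cor}\label{c:sharp}
If $\GG$ is completely solvable, then $\cE\le\frac1{2t}$ and $V\le\frac n{2t}$, and $t^{-\frac12}\ell(t)$ is nonincreasing.
\end{cor}

\begin{proof}
By Proposition \ref{p:moment}, $n|m|^2\ge(\tr m)^2\ge V^2$. Therefore $\Box V\le-\frac2nV^2$ and $\Box\cE\le-2\cE^2$, and the maximum principle gives the two bounds. The last claim follows from \eqref{e:length}.
\end{proof}

\subsection{Global existence and universal type III bounds}

We return to an arbitrary admissible action, and at first do not assume that $P$ is aspherical.

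\begin{thm}\label{t:curv}
If $R_G\le\kappa$ on $P\times[0,T]$ for a constant $\kappa\ge0$, then $Q\le C(n)(t^{-1}+\kappa)$ on $P\times(0,T]$.
\end{thm}

\begin{proof}
Suppose not. Then there is a sequence of manifolds, actions, solutions and constants $\kappa_k$ for which the maximum of $Q/(t^{-1}+\kappa_k)$, attained at $(p_k,t_k)$, tends to infinity. Rescale parabolically so that $Q(p_k,t_k)=1$. Then $t_k\to\infty$, $\kappa_k\to0$, and $Q\le2$ for $t\in[t_k/2,t_k]$. By \eqref{e:shi} and the flow equations, all space and time derivatives of $\Rm$ and $H$ are uniformly bounded on $P_k\times[t_k-1,t_k]$. Unless a point is specified, bounds and limits below are uniform on these sets.

We will repeatedly use the following interpolation fact. If functions on a unit interval tend to zero uniformly and have bounded second derivatives, then their first derivatives tend to zero uniformly. We apply it in time, and to components of tensors in parallel frames along geodesics.

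\emph{Step 1: $L$ is bounded.} By cocompactness, $\IP{Lv,v}$ attains its extrema over all unit vectors $v$ tangent to orbits. An extremal $v$ is an eigenvector of $L$. Parallel transport along the normal geodesic shows that $\IP{(\nabla_\nu L)v,v}=0$. By \eqref{e:riccati}, $|Lv|^2\le|\Rm|$. So $L$ is bounded, and by differentiating \eqref{e:riccati}, so is each $\nabla_\nu^jL$.

\emph{Step 2: $L$, $H$ and $R$ tend to zero.} By \eqref{e:gauss},
\[
W=\tfrac1{12}|H|^2+\kappa_k-R-2h'-h^2,
\]
so $W'$ is bounded. By Corollary \ref{c:integral}, the integral of $W\ge0$ over any unit interval tends to zero. Thus $W\to0$, and so $L\to0$, $H\to0$ and $R_G\to0$. Interpolation gives $\nabla_\nu L\to0$, $\nabla H\to0$ and $\nabla^2H\to0$. Now \eqref{e:gauss} gives $R\to0$.

\emph{Step 3: the tangential curvature tends to zero.} Since $R^{H,0}\to0$, interpolation gives $\Box R^{H,0}\to0$. By \eqref{e:streets} with $f=0$,
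\[
2|\Rc^{H,0}|^2=\Box R^{H,0}+\tfrac13\Delta|H|^2\to0.
\]
Hence $\Rc\to0$, and $\Rc_G\to0$ by \eqref{e:gauss}. The orbits are homogeneous, so $\Rm_G\to0$ by Theorem \ref{t:gap}. By the Gauss equation, $\Rm^\top\to0$.

\emph{Step 4: the remaining components.} Pull back the metric at time $t_k$ by the exponential map at $p_k$ to a ball of fixed small radius in $\RR^{n+1}$. The curvature and all its derivatives are bounded, so a subsequence of these metrics converges smoothly to a metric $g_\infty$ (see \cite[\S4]{Ham}). The pulled back unit normals satisfy $|\nabla\nu_k|=|L_k|\to0$. They therefore subconverge uniformly, and hence in $C^1$, to a $g_\infty$-parallel unit field $\nu_\infty$. Such a field is smooth and annihilates the curvature of $g_\infty$. Thus $\Rm(\cdot,\cdot)\nu_k\to0$ at $(p_k,t_k)$ along the subsequence.

Steps 2--4 give $Q(p_k,t_k)\to0$ along a subsequence, a contradiction.
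\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
By Theorem \ref{t:BB} we may take $\kappa=0$ in Theorem \ref{t:curv}. So $tQ\le C(n)$ on every interval of existence, and the solution is immortal. The diameter statement is contained in Corollary \ref{c:sharp}. For general $\GG$ we have $\cE\le W$, so \eqref{e:length} and Corollary \ref{c:integral} give $\frac{d\ell}{dt}\le\frac{n+1}{2t}\ell$, which is the bound in Remark \ref{r:main1}.
\end{proof}

\section{Convergence}

\subsection{Monotone quantities}

We begin with left-invariant solutions defined on all of $(0,\infty)$. The finiteness argument below is the one used for critical values of moment maps in \cite{Ness}. The vanishing of $b_0$ on homogeneous blowdown limits was first proved in \cite{FLS2}.

\begin{prop}\label{p:homog}
For each $d$ there is a finite set $\mathcal C\subset\RR$ with the following property. Let $(g_t,H_t)$, $t\in(0,\infty)$, be a left-invariant solution on a simply connected, completely solvable group of dimension $d$, and let $V(t)$ be given by \eqref{e:V}.
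\begin{enumerate}
\item[1)] One has $\frac d{dt}(tV)\ge0$. If equality holds at $t=1$, then $V(1)\in\mathcal C$.
\item[2)] If $tV$ is constant, then $\frac d{dt}(t|H|^2)\le0$. If also equality holds at $t=1$, then $|H|^2(1)\in\mathcal C$ and the solution has the form \eqref{e:soliton}.
\end{enumerate}
\end{prop}

\begin{proof}
The gauge transformations are right translations, which act on left-invariant tensors as inner automorphisms. We may therefore work in the canonical gauge, where the velocity is $-m$. If $V$ vanishes at some time, then the group is abelian, $H=0$, and the solution is flat and static. All claims then hold provided $0\in\mathcal C$. So assume $V>0$.

By \eqref{e:comm}, $\IP{m,m_{b_0}}=\frac12\tr(\widehat m[K_{b_0},\widehat m])=0$. Hence \eqref{e:var} gives
\[
\dot V=-2|m|^2=-2\IP{\widehat m\Psi,\Psi},\qquad \ddot V=8\|\widehat m\Psi\|^2.
\]
By the Cauchy--Schwarz inequality, $u=V^{-1}$ satisfies
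\[
\ddot u=8V^{-3}\left(\IP{\widehat m\Psi,\Psi}^2-\|\Psi\|^2\|\widehat m\Psi\|^2\right)\le0.
\]
As $u$ is positive and concave on $(0,\infty)$, the function $u-t\dot u=u^2\frac d{dt}(tV)$ is nonnegative and nondecreasing. If it vanishes at a time $t$, it vanishes on $(0,t]$, and so $\ddot u(t)=0$. Then $\widehat m\Psi$ is a multiple of $\Psi$, and since $\dot V=-V/t$,
\begin{align}\label{e:critical}
\widehat m\Psi=\tfrac1{2t}\Psi.
\end{align}

We claim that \eqref{e:critical} at $t=1$ leaves only finitely many possibilities for the spectrum of $\widehat m$. Let $\iota$ exchange the two summands of $\fd$. The matrices $\widehat Y$ are exactly the symmetric maps anticommuting with $\iota$, that is, exchanging its two eigenspaces. By the singular value decomposition there is an orthonormal basis $v_1,\dots,v_d,\iota v_1,\dots,\iota v_d$ in which $\widehat m=\mathrm{diag}(x,-x)$ for some $x\in\RR^d$. In this basis every $\mathrm{diag}(y,-y)$ is of the form $\widehat Y$. These maps split $\mathbb W$ into orthogonal weight spaces, with weights $\omega$ in a finite subset of $\mathbb Z^d$ depending only on $d$. The definition of $m$ and \eqref{e:critical} give
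\[
x=\sum_\omega\|\Psi_\omega\|^2\omega,\qquad \IP{\omega,x}=\tfrac12\quad\text{whenever }\Psi_\omega\ne0.
\]
So $x$ is determined by the set $\{\omega:\Psi_\omega\neq0\}$, which proves the claim. As $V(1)=2|m|^2=2|x|^2$, Part 1) follows.

If $tV$ is constant, then \eqref{e:critical} holds for all $t$. Apply \eqref{e:var} with $N=(I,0)$, for which $N_{b_0}=(0,2b_0)$. This yields $\frac d{dt}\tr m=-t^{-1}\tr m+\frac12|b_0|^2$. Since $\tr m=-V-\frac16|H|^2$, we obtain
\[
\frac d{dt}\left(t|H|^2\right)=-3t|b_0|^2\le0.
\]
Suppose $b_0=0$ at $t=1$. Then $\widehat m=\mathrm{diag}(S_0,-S_0)$, so $|H|^2(1)=-6(\tr S_0+V)$ has only finitely many possible values. Equation \eqref{e:critical} gives $S_0\cdot\mu=\frac12\mu$ and $S_0\cdot H_1=\frac12H_1$. Hence $D=S_0+\frac12I$ is a derivation with $D\cdot H_1=-H_1$. Let $\varphi_t$ be the automorphism with differential $t^{-D}$. The family $t\varphi_t^*(g_1,H_1)=(t\varphi_t^*g_1,H_1)$ has velocity $-m$ at $t=1$. By scaling and naturality it has velocity $-m$ at all times. By ODE uniqueness it is the given solution.
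\end{proof}

\subsection{Convergence results}

From now on $\GG$ is completely solvable and $(g_t,H_t)$ is an immortal invariant solution on $P=\RR\times\cS$. By Corollary \ref{c:sharp} the limit
\[
\ell_\infty=\lim_{t\to\infty}t^{-\frac12}\ell(t)
\]
exists. Fix $p\in P$ and define the bounded, scale-invariant functions
\[
y(t)=t(\cE+V)(p,t),\qquad z(t)=t|H|^2(p,t).
\]

\begin{prop}\label{p:limit}
For any $t_k\to\infty$ and $p_k\in P$, the solutions $(g^k_t,H^k_t)=t_k^{-1}(g_{t_kt},H_{t_kt})$, based at $p_k$, subconverge smoothly for $t\in(0,\infty)$ to a left-invariant solution on a simply connected, completely solvable group $\cL$. Let $V_{\cL}$ be the quantity \eqref{e:V} for this solution. Along the subsequence,
\begin{align}\label{e:yz}
y(t_kt)\to tV_{\cL}(t),\qquad z(t_kt)\to t|H^\infty_t|^2\qquad\text{in }C^\infty_{\mathrm{loc}}(0,\infty).
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: compactness.} Let $c_k$ be the unit speed normal geodesic of $g_1^k$ with $c_k(0)=p_k$. Identify $\fs$ with $\RR^n$ by a basis whose action fields are $g^k_1$-orthonormal at $p_k$, and let $\mu_k$ be the resulting bracket. Corollary \ref{c:sharp} gives $|\mu_k|^2\le2n$, so we may assume $\mu_k\to\mu_\infty$. The limit is completely solvable, since flags of ideals subconverge. Let $\cS_\infty$ be its simply connected group.

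The exponential map of a simply connected, completely solvable group is a diffeomorphism. So $(s,x)\mapsto\exp(x)\cdot c_k(s)$ identifies $\RR\times\RR^n$ with $P$. The left-invariant coframes
\[
\theta_k=\frac{1-e^{-\ad_{\mu_k}x}}{\ad_{\mu_k}x}\,dx
\]
converge in $C^\infty_{\mathrm{loc}}$ to that of $\cS_\infty$. In the coframe $(ds,\theta_k)$ the coefficients of $(g_t^k,H_t^k)$ depend only on $s$ and $t$, and $g_1^k=ds^2+G_k(s)$ with $G_k(0)=I$.

By Theorem \ref{t:main1}, \eqref{e:shi}, Corollary \ref{c:sharp} and \eqref{e:riccati}, all $\nabla_\nu^jL$ and $\nabla_\nu^jH$ are uniformly bounded at $t=1$. Thus $G_k$, $G_k^{-1}$ and the coefficients of $H_1^k$ are bounded in $C^\infty_{\mathrm{loc}}(\RR)$. All covariant derivatives of $\Rm$ and $H$ are uniformly bounded on compact subintervals of $(0,\infty)$. Integrating the flow equations from $t=1$, as in \cite[\S2]{Ham}, extends the coordinate bounds to these intervals. A subsequence therefore converges smoothly to an $\cS_\infty$-invariant solution $(g^\infty_t,H^\infty_t)$ on $\RR\times\cS_\infty$. The functions $\cE$ and $V$ converge smoothly as well. Write $g_1^\infty=ds^2+G(s)$.

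\emph{Step 2: limits of the monodromy.} Let $\Gamma\subset\RR\times\Aut(\mu_\infty)$ be the closed subgroup of those $(\sigma,\rho)$ for which $(s,x)\mapsto(s+\sigma,\rho x)$ preserves the limit solution at all times. Put $\ell_k=t_k^{-\frac12}\ell(t_k)$, and choose $\gamma_k\in\cS\gamma$ with $\gamma_kp_k=c_k(\ell_k)$. Since $\gamma_k$ preserves $\nu$, it acts by
\[
(s,x)\mapsto(s+\ell_k,\rho_kx),\qquad \rho_k=\Ad\gamma_k.
\]
We have $(\rho_k^j)^*G_k(j\ell_k)=I$ for all integers $j$. So whenever $j_k\ell_k$ is bounded, $(j_k\ell_k,\rho_k^{j_k})$ subconverges to an element of $\Gamma$. In the next two steps we find a derivation $A$ of $\mu_\infty$ with real eigenvalues such that
\begin{align}\label{e:A}
(\sigma,e^{\sigma A})\in\Gamma\qquad\text{for all }\sigma\in\RR.
\end{align}

\emph{Step 3: the case $\ell_\infty>0$.} Passing to a subsequence, $(\ell_k,\rho_k)\to(\ell_\infty,\rho_\infty)\in\Gamma$. This element and $\cS_\infty$ generate an admissible action on the limit. Its orbit space has length $\lim t_k^{-\frac12}\ell(t_kt)=\ell_\infty\sqrt t$ at time $t$. As $\cE\le\frac1{2t}$, equation \eqref{e:length} forces $\cE\equiv\frac1{2t}$. By \eqref{e:evolE},
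\[
\tau=0,\qquad J=0,\qquad \widehat E\Psi=0.
\]
Integrating $0=\tr\tau=h'+\frac12|\beta|^2$ over the circle gives $\beta=0$. Hence $\nabla_\nu L=0$, $L\cdot\mu_\infty=0$ and $L\cdot\eta=0$. In the left-invariant frame $\nabla_\nu L=\del_sL$ at $t=1$. So at this time the shape operator is a constant symmetric derivation $L_1$, and
\begin{align}\label{e:equiv}
(G,\eta)(s)=(e^{sL_1})^*(G,\eta)(0).
\end{align}

Put the limit in the canonical gauge, starting from the identity at $t=1$. Since $J=0$, the normal lines to the orbits do not depend on time. By \eqref{e:gauge} and \eqref{e:decomp} the solution is then $(t\,ds^2+G(s,t),\eta(s,t))$, and for each $s$ the data $(G,\eta)$ move with velocity $-m$. By ODE uniqueness, \eqref{e:equiv} holds for all $t$. Thus the maps $(s,x)\mapsto(s+\sigma,e^{-\sigma L_1}x)$ preserve the gauged solution. They normalize $\cS_\infty$, so they preserve $\nabla\phi$ and commute with the gauge transformations. This proves \eqref{e:A} with $A=-L_1$.

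\emph{Step 4: the case $\ell_\infty=0$.} Let $q=n!$. We first show that the arguments of the eigenvalues of $\rho_k^q$ do not depend on $k$. Put $\fs_0=0$, and let $\fs_{i+1}/\fs_i$ be the direct sum of the joint eigenspaces of $\ad\fs$ on $\fs/\fs_i$. This filtration exhausts $\fs$ by complete solvability. Every automorphism preserves it and permutes the joint eigenspaces in each quotient. So $\Ad\gamma^q$ preserves each of these eigenspaces, while $\Ad\cS$ acts on each by positive scalars. Since $\gamma_k^q\in\cS\gamma^q$, the assertion follows. Call these arguments $\vartheta_1,\dots,\vartheta_n$.

For each $\epsilon>0$, the integers $j$ with $\max_l|e^{ij\vartheta_l}-1|<\epsilon$ have bounded gaps, by recurrence of translations on a torus. Fix $\sigma>0$. As $\ell_k\to0$, we can choose $j_k$ with $qj_k\ell_k\to\sigma$ and $e^{ij_k\vartheta_l}\to1$ for all $l$. Step 2 then gives $(\sigma,\rho_\sigma)\in\Gamma$ such that all eigenvalues of $\rho_\sigma$ are real and positive.

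We have $\rho_\sigma^*G(\sigma)=I$. So as $\sigma\to0$ the maps $\rho_\sigma$ stay bounded, and each limit point is orthogonal with positive eigenvalues. Hence $\rho_\sigma\to I$. Since $\Gamma$ is a closed subgroup, $(\sigma,\log\rho_\sigma)$ lies in its Lie algebra for small $\sigma$. Fixing such a $\sigma$ proves \eqref{e:A} with $A=\sigma^{-1}\log\rho_\sigma$.

\emph{Step 5: conclusion.} By \eqref{e:A}, the group $\cL=\RR\ltimes_A\cS_\infty$ acts simply transitively on the limit and preserves the solution. By Lie's theorem, the eigenvalues of its adjoint representation are complex-valued linear functionals. They are real on the Lie algebra of $\cS_\infty$ and on the generator of $\RR$, so $\cL$ is completely solvable.

Let $Z_0$ be the action field of that generator. It induces a Killing field on the line of $\cS_\infty$-orbits, so $\IP{Z_0,\nu}$ is constant in space. The functions $\phi$ defined by $\cL$ and by $\cS_\infty$ differ by $\log|\IP{Z_0,\nu}|$, and so have the same gradient. Proposition \ref{p:moment} and \eqref{e:decomp} now give
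\[
V_{\cL}=-R^{H,\phi}=\cE+V
\]
on the limit. Finally, the $\GG$-orbit of $p$ meets $c_k([0,\ell_k])$, which stays in a compact set of our coordinates. This proves \eqref{e:yz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Let $\mathcal C$ be the set of Proposition \ref{p:homog} for $d=n+1$. We claim that $y(t)$ converges as $t\to\infty$. Otherwise choose $c\notin\mathcal C$ with $\liminf y<c<\limsup y$. There are then $t_k\to\infty$ with $y(t_k)=c$ and $\dot y(t_k)\le0$. Proposition \ref{p:limit} gives a limit with $V_{\cL}(1)=c$ and $\frac d{dt}(tV_{\cL})\le0$ at $t=1$. This contradicts Part 1) of Proposition \ref{p:homog}. So $y$ converges, and by \eqref{e:yz}, $tV_{\cL}$ is constant on every limit.

Similarly, if $z$ did not converge there would be $c\notin\mathcal C$ and $t_k\to\infty$ with $z(t_k)=c$ and $\dot z(t_k)\ge0$. This contradicts Part 2) of Proposition \ref{p:homog}. So $t|H^\infty_t|^2$ is also constant on every limit. By Part 2) again, every limit has the form \eqref{e:soliton}.

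Now suppose $\fs$ is nilpotent. Inner automorphisms act trivially on the quotients of the lower central series, so each $\rho_k$ has eigenvalues $r_1,\dots,r_n$. If $\ell_\infty=0$, then $\rho_k$ subconverges to an orthogonal map. All $|r_i|$ then equal $1$, and both sides of \eqref{e:diam} vanish.

If $\ell_\infty>0$, put $O=e^{\ell_\infty L_1}\rho_\infty$, in the notation of Step 3 above. Then $(0,O)\in\Gamma$, so $O$ preserves every $G(s)$. It is therefore orthogonal and commutes with $L_1$. It follows that the numbers $\log|r_i|$ are the eigenvalues of $-\ell_\infty L_1$. As $|L_1|^2=\frac12$, we obtain $\ell_\infty^2=2\sum(\log|r_i|)^2$. This is \eqref{e:diam}, because $\ell=2\diam M$.
\end{proof}

\end{document}
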